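\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\code}{code}

\title{Aronszajn trees and the limits of maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that, for regular $\kappa$, a wide $\kappa$-Aronszajn tree containing a level-preserving copy of every other one can exist only if $\kappa$ is the successor of a regular cardinal. In particular there is none at the successor of a singular cardinal. We also prove that under CH there is no universal $\aleph_2$-Aronszajn tree, even for weak embeddings, and we find an obstruction to forcing maximal trees at two consecutive cardinals.
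\end{abstract}

\section{Introduction}

This paper is about the cardinals at which the order of Aronszajn trees can have a top element. Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV} settled a problem going back to Mekler and V\"a\"an\"anen \cite{MV} by forcing such an element at $\mu^+$, for any prescribed regular uncountable $\mu$, from a weakly compact cardinal. They ask whether this can be done at the successor of a singular cardinal, with a narrow tree, or at two consecutive cardinals. We show that each of the three meets an obstruction provable in ZFC.

All trees have a root, and $\kappa$ is always regular and uncountable. A \emph{wide $\kappa$-Aronszajn tree} has size and height $\kappa$ and no branch of length $\kappa$. It is \emph{narrow} if its levels have size $<\kappa$. A map $f:S\to T$ is
\begin{itemize}
\item a \emph{weak embedding} if $s<t$ implies $f(s)<f(t)$;
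\item an \emph{embedding} if it is an isomorphism onto a suborder of $T$;
\item a \emph{strong embedding} if it is an embedding that preserves heights.
\end{itemize}
We write $S\le T$ if there is a weak embedding of $S$ into $T$. A wide $\kappa$-Aronszajn tree is \emph{weakly maximal}, \emph{maximal} or \emph{strongly maximal} if every wide $\kappa$-Aronszajn tree admits a map of the corresponding kind into it. The embeddings forced in \cite{BKMV} preserve heights, so the tree constructed there is strongly maximal.

Our main result is the following.

\begin{theorem}\label{main}
Let $\kappa$ be a regular uncountable cardinal.
\begin{enumerate}
\item If there is a strongly maximal wide $\kappa$-Aronszajn tree, then $\kappa=\mu^+$ for a regular cardinal $\mu$, and $2^{<\mu}\le\kappa<2^\mu$.
\item If there is a maximal wide $\kappa$-Aronszajn tree and $\kappa$ is not the successor of a regular cardinal, then $\kappa=\lambda^+$ for a singular strong limit cardinal $\lambda$ with $2^\lambda>\lambda^+$.
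\end{enumerate}
\end{theorem}

By (1), the construction of \cite{BKMV} has no analogue at the successor of a singular cardinal, whatever large cardinals or iteration methods are used. This answers Problem 3 of \cite{BKMV} negatively for the embeddings produced there. It also shows that successors of regular cardinals are the exact range of that construction. Graphs behave differently: Po\'or and Shelah \cite{PS} forced a universal graph strictly between a singular strong limit cardinal and its power. By (2), a positive answer for embeddings that move levels would require a failure of the Singular Cardinal Hypothesis.

The closest earlier work is that of Kojman and Shelah \cite{KS1,KS2}, who used club guessing to exclude universal linear orders, and universal models of other theories, at many cardinals. Their hypotheses, such as $\theta^+<\kappa<2^\theta$ or $\lambda^+<\kappa<\lambda^{\aleph_0}$, leave out the successor of a singular strong limit cardinal. That is the principal new case of (1). Part (2) adapts their invariants to trees.

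\subsection*{Narrow trees}

Several hypotheses are known to exclude maximal trees even for weak embeddings: $\kappa^{<\kappa}=\kappa$ \cite{HV}, and Martin's Axiom for $\kappa=\omega_1$ \cite{To,DS}. Under $V=L$ no tree in the class bounds even the Souslin trees \cite{TV}. In \cite{BKMV} it is left open whether a narrow tree can be weakly maximal, and Problem 2 of that paper asks for a universal narrow tree. At double successors we obtain the following, with no assumption on $2^{\nu^+}$.

\begin{theorem}\label{narrow}
Let $\nu$ be an infinite cardinal, let $\kappa=\nu^{++}$, and let $T$ be a narrow $\kappa$-Aronszajn tree.
\begin{enumerate}
\item If $2^\nu=\nu^+$, there is a narrow $\kappa$-Aronszajn tree $S$ with $S\not\le T$.
\item If $2^\nu\le\kappa$, there is a wide $\kappa$-Aronszajn tree $S$ with $S\not\le T$.
\end{enumerate}
\end{theorem}

So CH implies that there is no universal $\aleph_2$-Aronszajn tree. From the same kind of hypothesis as in (1), Inamdar and Rinot \cite{IR} constructed large families of pairwise incomparable trees. Combining the two theorems, we see that the width of the tree in \cite{BKMV} is unavoidable.

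\begin{corollary}
If there is a strongly maximal wide $\nu^{++}$-Aronszajn tree, then no narrow $\nu^{++}$-Aronszajn tree is weakly maximal.
\end{corollary}

\subsection*{Consecutive cardinals}

Problem 4 of \cite{BKMV} asks for maximal trees at $\aleph_2$ and $\aleph_3$ together. The natural plan is to treat the upper cardinal first, anticipating the forcing for the lower one. For strong embeddings this plan cannot work.

\begin{theorem}\label{consecutive}
Suppose that $\mu=\mu^{<\mu}$ is uncountable, and that $V[G]$ is a $\mu^+$-c.c.\ extension in which $\mu$ is regular. Then $V[G]$ does not contain both a strongly maximal wide $\mu$-Aronszajn tree and a strongly maximal wide $\mu^+$-Aronszajn tree.
\end{theorem}

The forcing of \cite{BKMV} for the lower cardinal satisfies these hypotheses, however the ground model has been prepared. Their forcing for the upper cardinal makes $\mu^{<\mu}=\mu$, which excludes a maximal tree at $\mu$. Thus the two forcings cannot be composed in either order.

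These results do not settle every form of the three questions. The case excepted in Theorem \ref{main}(2), weak embeddings at successors of singular cardinals, the narrow problems outside the hypotheses of Theorem \ref{narrow}, and Problem 4 itself are not decided here.

\subsection*{An outline of the paper}

Section \ref{prelim} collects the facts we use. In Section \ref{exit} we prove a general non-embedding criterion and deduce Theorem \ref{main}(1). Section \ref{moving} deals with embeddings that move levels, Section \ref{two} with consecutive cardinals, and Section \ref{nonarrow} with narrow trees. Section \ref{open} lists the remaining problems.

\subsection*{Our methodology}

In \cite{BKMV} a central role is played by the node at which a branch exits an elementary submodel. We turn this into an invariant. A strong embedding preserves the \emph{height} of the exit node, for a club of submodels. When $\kappa=\lambda^+$, one guessed point of the club therefore yields an invariant with $\lambda$ possible values, and $\cf(\lambda)$ guessed points yield $\lambda^{\cf(\lambda)}$ possibilities. A tree of size $\kappa$ realizes only $\kappa$ of them.

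Weak embeddings do not preserve this invariant, so Theorem \ref{narrow} needs another idea. We build branches that copy prescribed branches of $T$ on successive intervals. By Kurepa's diagonal argument, a branch cannot copy its own image for very long. Sierpi\'nski's construction of onto mappings \cite{Si} lets us arrange that some branch must do so. The labelling of intervals is in the spirit of Moore's principle $\mho$ \cite{Mo}.

\section{Preliminaries}\label{prelim}

\subsubsection*{Trees: Preliminaries}

Sets of sequences closed under initial segments are regarded as trees under end-extension. For a node $t$ of height at least $\beta$, we write $t\rest\beta$ for the node of height $\beta$ below or equal to $t$. If $f$ is a weak embedding, then so is the map sending a node $s$ of height $\beta$ to $f(s)\rest\beta$. We may therefore assume that weak embeddings preserve heights.

Any tree of size at most $\kappa$ without a $\kappa$-branch is a downward closed subtree of a wide $\kappa$-Aronszajn tree: attach chains of all lengths $<\kappa$ at the root. So our counterexamples need not have height $\kappa$.

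\begin{lemma}[Kurepa; see \cite{HV}]\label{sigma}
If $\kappa^{<\kappa}=\kappa$, no wide $\kappa$-Aronszajn tree is weakly maximal.
\end{lemma}
\begin{proof}
Given $T$, the tree $\sigma T$ of strictly increasing sequences in $T$ has size $\kappa$ and no $\kappa$-branch. If $f:\sigma T\to T$ were a weak embedding, the recursion $t_\alpha=f(\la t_\beta\mid\beta<\alpha\ra)$ would produce a $\kappa$-chain in $T$.
\end{proof}

For a tree $B\subseteq X^{<\theta}$, let $[B]$ be the set of $b\in X^\theta$ whose proper initial segments all lie in $B$.

\begin{lemma}\label{many}
Suppose that $\theta<\kappa$ is an infinite cardinal and $|X^{<\theta}|\le\kappa<|X^\theta|$. Then there is a tree $B\subseteq X^{<\theta}$ with $|B|<\kappa<|[B]|$.
\end{lemma}
\begin{proof}
Write $X^{<\theta}$ as the union of a non-decreasing $\kappa$-sequence of subtrees $B_\alpha$ of size $<\kappa$. Since $\kappa$ is regular, every element of $X^\theta$ belongs to some $[B_\alpha]$. Hence one of these sets has size $>\kappa$.
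\end{proof}

\subsubsection*{Club guessing: Preliminaries}

We use the following theorem of Shelah \cite{Sh}; see also \cite{KS1,KS2}.

\begin{fact}\label{shelah}
Let $\theta$ and $\kappa$ be regular with $\theta^+<\kappa$. There are a stationary set $A\subseteq\{\delta<\kappa\mid\cf(\delta)=\theta\}$ and clubs $C_\delta\subseteq\delta$ of order type $\theta$, for $\delta\in A$, such that:
\begin{enumerate}
\item every club of $\kappa$ contains some $C_\delta$;
\item for each $\alpha<\kappa$, there are fewer than $\kappa$ sets of the form $C_\delta\cap\alpha$ with $\alpha$ a non-accumulation point of $C_\delta$.
\end{enumerate}
\end{fact}

\begin{definition}\label{system}
Let $\theta<\kappa$ be regular. Let $L$ be a set of at most $\kappa$ sequences of length $\theta$. Let $w$ map their proper initial segments to $\kappa$, in such a way that every fibre of $w$ has size $<\kappa$ and $i\mapsto w(c\rest i)$ is strictly increasing for each $c\in L$. The \emph{windows} of $c$ are the intervals
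\[
I_c(i)=\bigl(w(c\rest i),\,w(c\rest(i+1))\bigr],\qquad i<\theta,
\]
and $U_c$ denotes their union. We call $(L,w)$ a \emph{$\theta$-guessing system on $\kappa$} if there are filters $\F_c$ on $U_c$, for $c\in L$, such that:
\begin{enumerate}
\item every member of $\F_c$ meets $I_c(i)$ for unboundedly many $i<\theta$;
\item for every club $E\subseteq\kappa$ there is $c\in L$ with $E\cap U_c\in\F_c$.
\end{enumerate}
The system is \emph{exact} if each $c\in L$ is a sequence of ordinals with
\[
c(j)<w(c\rest i)<c(i)\qquad\text{for all }j<i<\theta,
\]
with $w(\emptyset)<c(0)$, and every club of $\kappa$ contains $\rng(c)$ for some $c\in L$.
\end{definition}

The exactness conditions imply (1) and (2), with $\F_c$ generated by the tails of $\rng(c)$.

\begin{lemma}\label{exact}
If $\theta$ is regular and $\theta^+<\kappa$, there is an exact $\theta$-guessing system on $\kappa$.
\end{lemma}
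\begin{proof}
Take the sequence from Fact \ref{shelah}, and write $C_\delta(\xi)$ for the $\xi$-th element of $C_\delta$. Put $c_\delta(i)=C_\delta(2i+2)$, where $2i$ is the ordinal product $2\cdot i$, and let $L=\{c_\delta\mid\delta\in A\}$. Let $w(a)$ be the least $\alpha$ such that $a=c_\delta\rest i$ and $\alpha=C_\delta(2i+1)$ for some $\delta$ and $i$.

Any such $\alpha$ exceeds all entries of $a$, and $w(c_\delta\rest i)\le C_\delta(2i+1)<c_\delta(i)$. Moreover $a$ can be read off from $C_\delta\cap\alpha$, so the fibres of $w$ have size $<\kappa$. Finally, $\rng(c_\delta)\subseteq C_\delta$.
\end{proof}

\section{Reading a branch from exit heights}\label{exit}

The following criterion is behind both Theorem \ref{main}(1) and Theorem \ref{consecutive}.

\begin{proposition}\label{criterion}
Suppose that there are a $\theta$-guessing system on $\kappa$ and a tree $B\subseteq X^{<\theta}$ with $|B|<\kappa<|[B]|$. Then for every tree $T$ of size $\kappa$ there is a tree $S$ of size at most $\kappa$ and height $<\kappa$ with no strong embedding into $T$.
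\end{proposition}
\begin{proof}
Let $(L,w)$ and $\la\F_c\mid c\in L\ra$ be as in Definition \ref{system}. Well-order $B$ so that shorter sequences come first. This gives $\rho<\kappa$ and an injection $\code:B\to\rho$ which is strictly increasing along branches. For $b\in[B]$ and $i<\theta$, put
\[
\beta_b(i)=\code(b\rest(i+1)).
\]

Fix an injection $r_T:T\to\kappa$. For $y\in T$ and $\gamma<\kappa$, let $e(y,\gamma)$ be the least height of a node $t\le y$ with $r_T(t)\ge\gamma$, if there is such a node. For $c\in L$, say that $y$ \emph{captures $b$ along $c$} if
\[
\bigcup_{i<\theta}\{\gamma\in I_c(i)\mid e(y,\gamma)=\beta_b(i)+1\}\in\F_c.
\]
If $y$ captures both $b$ and $b'$ along $c$, the intersection of the two corresponding sets meets unboundedly many windows. Then $b\rest(i+1)=b'\rest(i+1)$ for unboundedly many $i$, so $b=b'$. As $|[B]|>|T|$, we may choose for every $c\in L$ a branch $b_c\in[B]$ which no node of $T$ captures along $c$.

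Let $x_c$ be the sequence of length $\sup_{i<\theta}\beta_{b_c}(i)$ defined by
\[
x_c(\beta)=\begin{cases}c\rest(i+1)&\text{if }\beta=\beta_{b_c}(i),\\ \emptyset&\text{otherwise.}\end{cases}
\]
Let $S$ consist of the sequences $x_c$ and their initial segments. It has size at most $\kappa$ and height at most $\rho+1$.

We define a function $r_S:S\to\kappa$. If $s$ is a proper initial segment of some $x_c$, then $\bigcup\rng(s)=c\rest i$ for some $i<\theta$, and we put $r_S(s)=w(c\rest i)$. Such an $s$ is determined by $c\rest i$, the node $b_c\rest i$ of $B$, and its own length. Hence fewer than $\kappa$ such nodes receive any given value. The remaining nodes are the sequences $x_c$ themselves, and on these we let $r_S$ be any injection. So all fibres of $r_S$ have size $<\kappa$. By construction:
\begin{itemize}
\item[$(*)$] if $\gamma\in I_c(i)$, the least $\beta$ with $r_S(x_c\rest\beta)\ge\gamma$ is $\beta_{b_c}(i)+1$.
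\end{itemize}
Indeed, $r_S(x_c\rest\beta)\le w(c\rest i)<\gamma$ for $\beta\le\beta_{b_c}(i)$, while the next node has value $w(c\rest(i+1))\ge\gamma$.

Suppose that $f:S\to T$ is a strong embedding. Both $r_S$ and $r_T\circ f$ have fibres of size $<\kappa$. So there is a club $E\subseteq\kappa$ such that, for $\gamma\in E$ and $s\in S$,
\[
r_S(s)<\gamma\iff r_T(f(s))<\gamma.
\]
Choose $c\in L$ with $E\cap U_c\in\F_c$, and let $y=f(x_c)$. Since $f$ preserves heights, $y\rest\beta=f(x_c\rest\beta)$ for every $\beta$ up to the height of $y$. By $(*)$, $e(y,\gamma)=\beta_{b_c}(i)+1$ whenever $\gamma\in E\cap I_c(i)$. Thus $y$ captures $b_c$ along $c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that there is a strongly maximal tree at $\kappa$. By Lemma \ref{sigma} there is a least cardinal $\theta<\kappa$ with $\kappa^\theta>\kappa$. Then $\kappa^{<\theta}=\kappa$. The cardinal $\theta$ is regular, since otherwise
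\[
\kappa^\theta=(\kappa^{<\theta})^{\cf(\theta)}=\kappa^{\cf(\theta)}=\kappa.
\]
Lemma \ref{many}, with $X=\kappa$, gives a tree $B\subseteq\kappa^{<\theta}$ with $|B|<\kappa<|[B]|$.

If $\theta^+<\kappa$, then Lemma \ref{exact} and Proposition \ref{criterion} contradict strong maximality. Hence $\kappa=\theta^+$. Finally, $2^{<\theta}\le\kappa^{<\theta}=\kappa$ and $2^\theta=\kappa^\theta>\kappa$.
\end{proof}

\section{Embeddings that move levels}\label{moving}

An embedding need not preserve the height of an exit node, and the image of a branch may stay inside a submodel after the branch itself has left. We can prevent the second phenomenon by making the branch leave along a new branch of a small tree. This restores the invariants of \cite{KS1}.

\begin{proposition}\label{order}
Suppose that $\theta$ is regular and $\theta^+<\kappa<2^\theta$. For every tree $T$ of size $\kappa$ and height at most $\kappa$, there is a tree $S$ of size at most $\kappa$ and height $<\kappa$ with no embedding into $T$.
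\end{proposition}
\begin{proof}
Let $\tau\le\theta$ be least with $2^\tau>\kappa$. By Lemma \ref{many} there is a tree $B\subseteq2^{<\tau}$ with $|B|<\kappa<|[B]|$. Fix distinct branches $b_\alpha\in[B]$ for $\alpha<\kappa$, an injective enumeration $\la t_\alpha\mid\alpha<\kappa\ra$ of $T$, and an exact $\theta$-guessing system $(L,w)$.

For $c\in L$ and $y\in T$, define $a_{c,y}\in2^\tau$ by
\[
a_{c,y}(i)=1\iff t_\alpha\le y\text{ for some }\alpha\in[c(2i),c(2i+1)).
\]
Choose $a_c\in[B]$ different from all the $a_{c,y}$. Let $x_c$ be the concatenation, in increasing order of $i$, of the sequences $b_{c(2i)}$ with $a_c(i)=1$, followed by $b_{\sup\rng(c)}$. Let $S$ consist of the $x_c$ and their initial segments. Every $x_c$ has length at most $\tau\cdot\tau+\tau<\kappa$.

Suppose that $f:S\to T$ is an embedding. Take a continuous chain $\la M_\gamma\mid\gamma<\kappa\ra$ of elementary submodels of a large $H_\chi$, each of size $<\kappa$, such that $M_0$ contains all the objects above, $B\subseteq M_0$, and $\gamma\subseteq M_\gamma$. Choose $c\in L$ such that $M_\gamma\cap\kappa=\gamma$ for every $\gamma\in\rng(c)$. For these $\gamma$, each element of $M_\gamma$ of size $<\kappa$ is a subset of $M_\gamma$. Let $y=f(x_c)$. We obtain a contradiction by showing that $a_{c,y}=a_c$.

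Fix $i<\tau$, and put $N=M_{c(2i)}$ and $N'=M_{c(2i+1)}$. Then $a_{c,y}(i)=1$ if and only if some $t\le y$ lies in $N'\setminus N$. Let $s$ be the part of $x_c$ contributed by the indices $j<i$. It is definable from $c\rest 2i$ and $a_c\rest i$. The first belongs to $N$, because $w(c\rest 2i)<c(2i)$ and the fibres of $w$ are small. The second belongs to $B\subseteq N$. Hence $s\in N$.

\medskip\noindent\textbf{Case 1: $a_c(i)=1$.} The node $z=s\cat b_{c(2i)}$ is an initial segment of $x_c$ and lies in $N'\setminus N$. As $f$ is injective and belongs to $N$, also $f(z)\in N'\setminus N$. So $a_{c,y}(i)=1$.

\medskip\noindent\textbf{Case 2: $a_c(i)=0$.} Now $s\cat b_\alpha$ is an initial segment of $x_c$ for some $\alpha\ge c(2i+1)$. Let $t\le y$ belong to $N'$. Suppose that $t$ is above $f(s\cat(b_\alpha\rest j))$ for every $j<\tau$. Since $f$ is an embedding, the set
\[
\{u\in B\mid s\cat u\in S\text{ and }f(s\cat u)<t\}
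\]
is a chain, and so its union is $b_\alpha$. Then $b_\alpha\in N'$ and hence $\alpha\in N'$, which is false. Therefore $t\le f(s\cat u)$ for some $u\in B$. The node $f(s\cat u)$ lies in $N$ and has fewer than $\kappa$ predecessors, so $t\in N$. Thus $a_{c,y}(i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{sigma}, $2^{<\kappa}=\kappa^{<\kappa}>\kappa$. By Proposition \ref{order}, $2^\theta\le\kappa$ for every regular $\theta$ with $\theta^+<\kappa$. So $\kappa$ is not a limit cardinal. Thus $\kappa=\lambda^+$ with $\lambda$ singular, $2^{<\lambda}\le\kappa$ and $2^\lambda>\kappa$.

Suppose that $2^\theta\ge\lambda$ for some $\theta<\lambda$. Then the continuum function is eventually constant below $\lambda$, since it takes only the values $\lambda$ and $\lambda^+$ from $\theta$ on. It follows that $2^\lambda=2^{<\lambda}\le\kappa$, a contradiction. So $\lambda$ is a strong limit cardinal.
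\end{proof}

\section{Two consecutive cardinals}\label{two}

We now use Proposition \ref{criterion} with a system that is not exact. A strongly maximal tree at $\mu$ requires a club of $\mu$ containing no club of the ground model. Such a club in turn produces a guessing system on $\mu^+$.

\begin{proof}[Proof of Theorem \ref{consecutive}]
Let $\kappa=\mu^+$. Work in $V[G]$, and suppose that there are strongly maximal trees at both $\mu$ and $\kappa$. By Theorem \ref{main}(1), $\mu=\nu^+$ for a regular $\nu$, and
\[
2^{<\nu}\le\mu<2^\nu,\qquad 2^{<\mu}\le\kappa<2^\mu.
\]
By Lemma \ref{many} and Proposition \ref{criterion}, there is neither a $\nu$-guessing system on $\mu$ nor a $\mu$-guessing system on $\kappa$. We construct one or the other.

\medskip\noindent\textbf{Case 1: every club of $\mu$ contains a club from $V$.} In $V$ we have $\mu^\nu=\mu$. Choose in $V$ an injection $w$ from the increasing sequences in $\mu$ of length $<\nu$ into $\mu$, such that $w(a)$ exceeds every entry of $a$. Let $L$ be the set of increasing $c\in\mu^\nu\cap V$ with $w(c\rest i)<c(i)$ for all $i<\nu$. Then $|L|\le\mu$. Every club from $V$ contains the range of a member of $L$, which we can choose by recursion in $V$. So $L$, with the restriction of $w$, is an exact $\nu$-guessing system on $\mu$.

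\medskip\noindent\textbf{Case 2: some club $D\subseteq\mu$ contains no club from $V$.} We may assume that $0\in D$. Let $\la d_i\mid i<\mu\ra$ be the increasing enumeration of $D$. For every club $C\subseteq\mu$ in $V$, the set $C\setminus D$ is unbounded, since the tails of $C$ are also clubs in $V$.

In $V$, choose for each $\delta<\kappa$ of cofinality $\mu$ a continuous, increasing and cofinal map $g_\delta: \mu\to\delta$ with $g_\delta(0)=0$. Define
\[
c_\delta(i)=g_\delta\rest(d_{i+1}+1),\qquad w(c_\delta\rest i)=g_\delta(d_i).
\]
The sequences $c_\delta\rest i$ and $g_\delta\rest(d_i+1)$ determine each other; for limit $i$ this uses continuity. So $w$ is well defined. Its fibres have size at most $\mu$, because the sequences $g_\delta\rest(d_i+1)$ lie in $V$, where $\mu^{<\mu}=\mu$.

The windows of $c_\delta$ are the intervals $(g_\delta(d_i),g_\delta(d_{i+1})]$. Let $\F_{c_\delta}$ be generated by the sets $g_\delta[C\setminus D]$, where $C$ ranges over the clubs of $\mu$ in $V$. These sets are closed under finite intersections, and each meets unboundedly many windows.

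Let $E\subseteq\kappa$ be a club. By the chain condition it contains a club $E_0\in V$. Take a limit point $\delta$ of $E_0$ which has cofinality $\mu$ in $V$. Then $C=g_\delta^{-1}[E_0]$ is a club in $V$, and $g_\delta[C\setminus D]\subseteq E$. So $E\cap U_{c_\delta}\in\F_{c_\delta}$, and we have a $\mu$-guessing system on $\kappa$.
\end{proof}

\section{No narrow maximal tree}\label{nonarrow}

Throughout this section $\mu=\nu^+$, $\kappa=\mu^+$, and $T$ is a narrow $\kappa$-Aronszajn tree. Weak embeddings are taken to preserve heights.

\begin{proof}[Proof of Theorem \ref{narrow}(1)]
By hypothesis, $\mu^\nu=\mu$. For each $\delta<\kappa$ of cofinality $\mu$, fix a continuous, increasing and cofinal sequence $\la\gamma^\delta_i\mid i<\mu\ra$ in $\delta$ with $\gamma^\delta_0=0$. Enumerate ${}^\nu\Lev_\delta(T)$ as $\la u^\delta_j\mid j<\mu\ra$, allowing repetitions. For $i<\mu$, use a surjection of $\nu$ onto $i+1$ to choose $v^\delta_i\in{}^\nu\Lev_\delta(T)$ such that
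\begin{equation}\label{hit}
\text{for every }j\le i\text{ there is }\eta<\nu\text{ with }v^\delta_i(\eta)=u^\delta_j(\eta).
\end{equation}
For $\eta<\nu$ define $x^\delta_\eta:\delta\to T\times\mu$ by
\[
x^\delta_\eta(\beta)=\bigl(v^\delta_i(\eta)\rest\beta,\ i\bigr)\qquad\text{for }\gamma^\delta_i\le\beta<\gamma^\delta_{i+1}.
\]
So on the $i$-th interval, $x^\delta_\eta$ copies the branch below $v^\delta_i(\eta)$. Let $S$ consist of all the $x^\delta_\eta$ and their initial segments.

\medskip\noindent\textbf{$S$ is a narrow $\kappa$-Aronszajn tree.} It clearly has height $\kappa$. Let $\beta<\kappa$. There are at most $\nu$ sequences $x^\delta_\eta$ of length $\beta$. If $\beta<\delta$, then $x^\delta_\eta\rest\beta$ is determined by the at most $\nu$ ordinals $\gamma^\delta_i\le\beta$, together with the corresponding nodes $v^\delta_i(\eta)\rest\min\{\gamma^\delta_{i+1},\beta\}$. Since $T$ is narrow, this leaves at most $\mu^\nu=\mu$ possibilities.

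Along a $\kappa$-branch of $S$, the second coordinate would be a non-decreasing function from $\kappa$ to $\mu$, and hence eventually constant. From that point on, the first coordinates would form a $\kappa$-chain in $T$. So there is no such branch.

\medskip\noindent\textbf{$S\not\le T$.} Suppose that $f:S\to T$ is a weak embedding. Given $s\in S$ of length $\alpha$ and $i<\mu$, define sequences $s_\beta$ of length $\beta\ge\alpha$ as follows. Put $s_\alpha=s$, take unions at limits, and put
\[
s_{\beta+1}=s_\beta\cat\la(f(s_\beta),i)\ra
\]
as long as $s_\beta\in S$. Since $S$ has no $\kappa$-branch, there is a least $\varphi(s,i)<\kappa$ with $s_{\varphi(s,i)}\notin S$. Since $S$ is narrow, there is a club $E\subseteq\kappa$ such that $\varphi(s,i)<\gamma$ whenever $\gamma\in E$, $i<\mu$ and $s\in S$ has length $<\gamma$.

Let $\delta$ be the element of $E$ for which $E\cap\delta$ has order type $\mu\cdot\mu$. Then $\cf(\delta)=\mu$. Choose $j<\mu$ such that
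\[
u^\delta_j(\eta)=f(x^\delta_\eta)\qquad\text{for all }\eta<\nu.
\]
Every tail of $E\cap\delta$ has order type greater than $\mu$, so it is not contained in $\{\gamma^\delta_i\mid i<\mu\}$. Hence there are $i\ge j$ and $\gamma\in E$ with $\gamma^\delta_i<\gamma<\gamma^\delta_{i+1}$. By \eqref{hit}, choose $\eta$ with $v^\delta_i(\eta)=f(x^\delta_\eta)$, and write $x=x^\delta_\eta$. For $\gamma^\delta_i\le\beta<\gamma^\delta_{i+1}$ we have
\[
x(\beta)=(f(x)\rest\beta,\,i)=(f(x\rest\beta),\,i).
\]
Thus the recursion starting from $s=x\rest\gamma^\delta_i$ satisfies $s_\beta=x\rest\beta\in S$ whenever $\gamma^\delta_i\le\beta\le\gamma^\delta_{i+1}$. Therefore $\varphi(s,i)>\gamma^\delta_{i+1}>\gamma$, contradicting $\gamma\in E$.
\end{proof}

The remaining case follows from Silver's splitting argument; see \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{narrow}(2)]
By (1) we may assume that $2^\nu=\kappa$. Let $\theta\le\nu$ be least with $2^\theta=\kappa$, so that $2^{<\theta}\le\mu$ and $\kappa^\theta=\kappa$.

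For $0<\alpha<\kappa$, the \emph{$\alpha$-block} is the constant sequence with value $\alpha$ and length $\alpha$. If $p$ is a sequence of length at most $\theta+1$ of nonzero ordinals below $\kappa$, let $s_p$ be the concatenation of the corresponding blocks. Let $S$ consist of the $s_p$ and their initial segments. It has size and height $\kappa$. A branch decomposes uniquely into at most $\theta+1$ blocks, the last possibly incomplete, so it has length $<\kappa$.

Suppose that $f:S\to T$ is a weak embedding. If $p$ has length $<\theta$, the nodes $f(s_{p\cat\alpha})$ have heights unbounded in $\kappa$, so two of them are incomparable. We may therefore choose sequences $p_\sigma$, for $\sigma\in2^{\le\theta}$, such that $p_\sigma$ has the same length as $\sigma$, the map $\sigma\mapsto p_\sigma$ preserves end-extension, and
\[
f(s_{p_{\sigma\cat0}})\text{ and }f(s_{p_{\sigma\cat1}})\text{ are incomparable for all }\sigma\in2^{<\theta}.
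\]
Choose $\gamma<\kappa$ above the lengths of all $s_{p_\sigma}$ with $\sigma\in2^{<\theta}$. The nodes $f(s_{p_\sigma\cat\gamma})\rest\gamma$, for $\sigma\in2^\theta$, are then pairwise distinct. So $|\Lev_\gamma(T)|\ge\kappa$, contradicting narrowness.
\end{proof}

\section{Open Problems}\label{open}

\begin{enumerate}
\item Can the exceptional case of Theorem \ref{main}(2) occur? Can there be a weakly maximal tree at the successor of a singular cardinal?
\item Can a narrow $\aleph_2$-Aronszajn tree be weakly maximal for wide trees? By Theorem \ref{narrow} this requires $2^{\aleph_0}>\aleph_2$.
\item Is there, consistently, a universal narrow $\aleph_2$-Aronszajn tree? A construction along the lines of Mitchell's is proposed in \cite{BKMV}. Theorem \ref{narrow} shows that CH must fail in any such model.
\item Can the chain condition be removed from Theorem \ref{consecutive}, so that strongly maximal trees never exist at two consecutive cardinals?
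\end{enumerate}

\end{document}
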